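\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Ww}{\mathscr W}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The diploid house of cards model]{Convergence, concentration, and perpetual motion\\ in the diploid house of cards model}
\author{Claude}
\date{Autonomous unpublished manuscript}
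\keywords{evolutionary genetics; house of cards model; replicator equation; long time behavior; concentration; \L ojasiewicz--Simon inequality}
\subjclass[2020]{45K05, 45M05, 92D10, 92D15}

\begin{abstract}
We study the replicator-mutator equation with house of cards mutations for a diploid population, that is, for an arbitrary symmetric fitness kernel. With finitely many alleles every solution converges. We determine what remains of this for a continuum of alleles. For smooth kernels and uniform mutations on the $d$-torus, all solutions converge if $d\le2$. In any dimension, all solutions converge for a generic kernel, whether or not they concentrate. For $d\ge3$ there is a trigonometric polynomial kernel for which an open set of solutions fail to converge, even in Ces\`aro mean. Without mutations, convergence is still generic but fails already on the circle.
\end{abstract}

\maketitle
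\tableofcontents

\section{Introduction}

The subject of this paper is the behavior as $t\to+\infty$ of the solutions of
\begin{equation}\label{eq:main}
\partial_tv_t=\big(Wv_t-\langle v_t,Wv_t\rangle\big)v_t+\mu(Q-v_t),\qquad Wv(x)=\int_\X W(x,x')\,v(dx').
\end{equation}
Here $v_t$ is a probability measure on a trait space $\X$, $\mu\ge0$, and $\langle v,f\rangle=\int_\X f\,dv$.

\medskip

Equation~\eqref{eq:main} is Kimura's continuum-of-alleles model for one locus of a randomly mating diploid population~\cite{Kimura,Burger}. An individual carrying the alleles $x$ and $x'$ has fitness $W(x,x')$, so that $Wv(x)$ is the marginal fitness of $x$. Mutations occur at rate $\mu$ and follow Kingman's \emph{house of cards} rule~\cite{Kingman}: the new allele is drawn from $Q$, regardless of the old one. The same equation describes a haploid population under symmetric frequency-dependent selection.

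For $W(x,x')=-a(x)-a(x')$ and $\mu=1$ one recovers the haploid equation studied by Cloez and Gabriel~\cite{CG}. They obtained rates of convergence under weak selection, and proved that under strong selection a Dirac mass appears, in Ces\`aro mean. The solutions are then normalized solutions of a linear equation, and there is a single equilibrium. Both features are lost for a general kernel.

\medskip

When $\X$ is finite, every solution of~\eqref{eq:main} converges. For $\mu=0$ this is a classical theorem of population genetics~\cite{AH,LA}. For $\mu>0$ it follows from \L ojasiewicz's inequality and from the gradient structure discovered by Hofbauer~\cite{Hofbauer}, who also showed that other mutation rules can produce limit cycles. Our purpose is to decide whether this convergence survives for a continuum of alleles, where concentration can occur. We assume throughout:
\begin{itemize}[parsep=1mm,leftmargin=14mm]
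\item[{\bf(H$\X$)}] $\X$ is a compact metric space.
\item[{\bf(H$Q$)}] $Q$ is a probability measure on $\X$ with full support.
\item[{\bf(H$W$)}] $W:\X\times\X\to\R$ is continuous and symmetric.
\end{itemize}
No definiteness is required of $W$.

\medskip

It is convenient to write~\eqref{eq:main} as
\begin{equation}\label{eq:g}
\partial_tv_t=\mu Q-g_{v_t}v_t,\qquad\text{where}\quad g_v=\mu+\langle v,Wv\rangle-Wv.
\end{equation}
An \emph{equilibrium} is a probability measure $\gamma$ such that
\[g_\gamma\gamma=\mu Q\qquad\text{and}\qquad g_\gamma\ge0.\]
For $\mu=0$, the inequality says that no allele can invade $\gamma$: this is the Nash condition. For $\mu>0$ it follows from the equality, by (H$Q$), and
\begin{equation}\label{eq:equil}
\gamma=\frac{\mu Q}{g_\gamma}+\sigma,\qquad\text{with }\sigma\ge0\text{ carried by }\{g_\gamma=0\}.
\end{equation}
The measure $\sigma$ is the concentrated part of the population. We call $\gamma$ \emph{regular} if $\min g_\gamma>0$. Hofbauer's Lyapunov function takes the form
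\[F(v)=\frac12\langle v,Wv\rangle+\mu\int_\X\log f\,dQ,\]
where $v=fQ+v^s$ is the Lebesgue decomposition of $v$ with respect to $Q$. The last term is absent if $\mu=0$.

\medskip

We denote by $\Pp(\X)$ the set of probability measures on $\X$. It is compact for the narrow topology, to which limits and limit points refer unless the total variation norm $\|\cdot\|_\TV$ is mentioned. The Ces\`aro mean of a solution is $\bar v_t=\frac1t\int_0^tv_s\,ds$. We set $\T=\R/2\pi\mathbb Z$. An \emph{open set of densities} on $\T^d$ is a subset of the continuous probability densities which is relatively open for the uniform norm. The letter $\Ww$ stands for the space of continuous symmetric kernels or, if $\X=\T^d$, for the space of symmetric kernels of class $C^k$, with any fixed $0\le k\le\infty$. A property holds for \emph{generic} $W\in\Ww$ if it holds on a countable intersection of dense open subsets of $\Ww$. Finally, $A\asymp B$ means that $A/B$ lies between two positive constants.

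\medskip

We state two theorems. The first concerns the simpler equation without mutations.

\begin{theo}\label{th:sel}
Assume {\bf(H$\X$)-(H$Q$)-(H$W$)} and let $\mu=0$.
\begin{enumerate}[leftmargin=8mm,itemsep=2mm]
\item\label{sel:mean} \textbf{Attraction in mean.} If $v_0$ has full support, every limit point of $(\bar v_t)$ is an equilibrium.
\item\label{sel:gen} \textbf{Generic convergence.} Let $\X=\T^d$. For generic $W\in\Ww$, every solution such that $v_0$ has full support converges to an equilibrium.
\item\label{sel:cex} \textbf{Perpetual motion.} Let $\X=\T$, $y(x)=1-\cos6x$, $k(x)=2-\cos(x-\pi/4)$, and
\[W(x,x')=-y(x)k(x-x')-y(x')k(x'-x).\]
For a nonempty open set of initial densities, each of the six Dirac masses $\delta_{j\pi/3}$ is a limit point of $(v_t)$ and of $(\bar v_t)$.
\end{enumerate}
\end{theo}

The second theorem, on the house of cards equation, is our main result.

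\begin{theo}\label{th:hoc}
Assume {\bf(H$\X$)-(H$Q$)-(H$W$)} and let $\mu>0$.
\begin{enumerate}[leftmargin=8mm,itemsep=2mm]
\item\label{hoc:attr} \textbf{Attraction.} For any $v_0\in\Pp(\X)$, every limit point of $(v_t)$ is an equilibrium.
\item\label{hoc:reg} \textbf{Convergence without concentration.}
\begin{enumerate}[leftmargin=6mm]
\item If a solution has a regular limit point $\gamma$, there are $C,\beta>0$ such that $\|v_t-\gamma\|_\TV\le Ct^{-\beta}$ for all $t>0$.
\item If $\X=\T^d$ with $d\le2$, $W$ is of class $C^2$, and $Q\ge c\,dx$ for some $c>0$, then this applies to every solution.
\end{enumerate}
\item\label{hoc:gen} \textbf{Generic convergence.} For generic $W\in\Ww$, every solution converges to an equilibrium, regular or not.
\item\label{hoc:cex} \textbf{Perpetual motion.} Let $\X=\T^d$ with $d\ge3$, and let $Q$ be uniform. There are a symmetric trigonometric polynomial $W$ and a nonempty open set of initial densities for which neither $(v_t)$ nor $(\bar v_t)$ converges. For $d=3$, the limit points of these solutions are global maximizers of $F$ with three atoms.
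\end{enumerate}
\end{theo}

Thus, for uniform mutations on $\T^d$, \emph{the convergence theorem of the finite case holds for all smooth kernels if and only if $d\le2$}. Concentration is the only obstruction, and generically it is harmless.

\medskip

For a continuum of alleles, the earlier global convergence results that we know of concern a mean fitness that is linear or concave in the population. The linear case is the haploid one, see~\cite{Kingman,BB,BCL,CG}. Without mutations, Jabin and Raoul~\cite{JR} proved global stability for positive competition operators in the Lotka--Volterra form of the model, following~\cite{DJMR}. Badanin and Rogacheva~\cite{BR} recently treated the replicator equation with Gaussian competition. Local stability is studied in~\cite{OR,CHR}. We have not found in the literature the generic convergence statements, the threshold in the dimension, or either counterexample.

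In the haploid case with a single fittest allele, Theorem~\ref{th:hoc}-\eqref{hoc:attr} removes the Ces\`aro mean from the concentration theorem of~\cite{CG} for compact trait spaces. Unlike~\cite{CG}, we do not consider unbounded trait spaces. We also give no rate in the generic statements.

\medskip

The positive results rely on known tools. Theorem~\ref{th:hoc}-\eqref{hoc:reg} follows Simon's method~\cite{Simon}. It needs no analyticity of $W$, since $F$ is analytic in the density whatever the kernel. The generic statements combine Minty's parametrization of monotone sets~\cite{Minty} with the area formula, in the spirit of~\cite{DIL}. The relation between time averages and Nash equilibria in finite games is studied in~\cite{HSV}.

The two counterexamples share one mechanism. A peak which is turning into a Dirac mass has variance of order $1/t$, and this variance acts on the rest of the population. The resulting force tends to zero, but it is not integrable in time. Moreover it need not be a gradient, although the equation is a gradient flow. In Theorem~\ref{th:sel}-\eqref{sel:cex} it creates a cycle of invasions similar to that of May and Leonard~\cite{ML}. In Theorem~\ref{th:hoc}-\eqref{hoc:cex} it pushes the solution along a circle of equilibria.

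\medskip

Section~\ref{sec:equil} contains the dissipation identity and the analysis of the set of equilibria. Theorem~\ref{th:sel} is proved in Section~\ref{sec:sel} and Theorem~\ref{th:hoc} in Section~\ref{sec:hoc}.

\section{The gradient structure and the equilibria}\label{sec:equil}

The right-hand side of~\eqref{eq:main} is locally Lipschitz for the total variation norm, so there is a unique local solution. Writing $g_t=g_{v_t}$, it satisfies Duhamel's formula
\begin{equation}\label{eq:Duhamel}
v_t=\e^{-\int_0^tg_\tau d\tau}\,v_0+\mu\Big(\int_0^t\e^{-\int_s^tg_\tau d\tau}\,ds\Big)Q,
\end{equation}
and is therefore nonnegative. Its mass $m$ solves $\dot m=(\mu+\langle v_t,Wv_t\rangle)(1-m)$. Hence the solution stays in $\Pp(\X)$ and is global. We often use that $v\mapsto g_v$ is continuous from $\Pp(\X)$ to $C(\X)$ and that $\langle v,g_v\rangle=\mu$.

\subsection{Dissipation}

For $v=fQ+v^s\in\Pp(\X)$ we set, with the convention $0/0=0$,
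\[I(v)=\int_\X\frac{(\mu-g_vf)^2}{f}\,dQ+\langle v^s,g_v^2\rangle.\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\|\mu Q-g_vv\|_\TV^2\le I(v).
\end{equation}

\begin{lem}\label{lem:diss}
Along any solution, $F(v_t)$ is finite for $t>0$ and $\frac d{dt}F(v_t)=I(v_t)$. The function $t\mapsto I(v_t)$ is bounded and integrable on $[1,\infty)$, and $\|\partial_tv_t\|_\TV\to0$. Every limit point $v$ satisfies $g_vv=\mu Q$.
\end{lem}

\begin{proof}
By~\eqref{eq:Duhamel} we have $\partial_tf_t=\mu-g_tf_t$, $\partial_tv_t^s=-g_tv_t^s$, and $f_t\ge c\mu\min(t,1)$ for some $c>0$. This lower bound shows that $F(v_t)$ is finite, that $I(v_t)$ is bounded for $t\ge1$, and that we may differentiate under the integral. Since $W$ is symmetric and $\partial_tv_t$ has zero mass,
\[\frac d{dt}F(v_t)=-\langle\partial_tv_t,g_t\rangle+\mu\int_\X\frac{\partial_tf_t}{f_t}\,dQ=I(v_t).\]
Jensen's inequality gives $F\le\frac12\|W\|_\infty$, so $I(v_t)$ is integrable. By~\eqref{eq:CS}, the Lipschitz function $t\mapsto\|\partial_tv_t\|_\TV$ is square integrable, and hence tends to $0$. The last claim follows by passing to the limit in~\eqref{eq:g}.
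\end{proof}

\subsection{Generic disconnectedness}

If $\mu>0$, let $\Kk(W)$ be the set of equilibria. If $\mu=0$, let
\[\Kk(W)=\big\{(\gamma,v)\in\Pp(\X)^2:\ \gamma\text{ is an equilibrium},\ g_\gamma v=0,\ g_vv=0\big\}.\]
In both cases $\Kk(W)$ is compact, and $W\mapsto\Kk(W)$ has a closed graph.

\begin{prop}\label{prop:gen}
Assume that $\mu>0$, or that $\mu=0$ and $\X=\T^d$. For generic $W\in\Ww$, the connected components of $\Kk(W)$ are points.
\end{prop}

\begin{proof}
Let $(\varphi_k)_{k\ge1}$ be a sequence in the unit ball of $C(\X)$ with dense linear span. On $\T^d$ we take the real trigonometric monomials. The distance
\[\dist(v,v')=\sum_{k\ge1}2^{-k}|\langle v-v',\varphi_k\rangle|\]
induces the narrow topology, and on pairs we use the larger of the two distances. Fix $n\ge1$ and $a\in C(\X)$, and put $\phi=(\varphi_1,\dots,\varphi_n)$. For a symmetric matrix $B$ and $c\in\R^n$, consider the kernel
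\[W_{B,c}(x,x')=\phi(x)\cdot B\phi(x')+(a+c\cdot\phi)(x)+(a+c\cdot\phi)(x').\]
For this kernel, $g_v=\lambda-a-\theta\cdot\phi$ with $\theta=B\langle v,\phi\rangle+c$ and some $\lambda\in\R$.

\smallskip
\emph{Step 1: for every $B$ and almost every $c$, the vector $\langle\gamma,\phi\rangle$ takes finitely many values on the equilibria of $W_{B,c}$.}
Let $G$ be the set of pairs $(m,\theta)\in\R^n\times\R^n$ for which there are $v\in\Pp(\X)$ and $\lambda\in\R$ such that
\[m=\langle v,\phi\rangle,\qquad g:=\lambda-a-\theta\cdot\phi\ge0,\qquad gv=\mu Q.\]
This set depends neither on $B$ nor on $c$. For two of its elements,
\[(\theta-\theta')\cdot(m-m')=\langle v-v',g'-g\rangle=\langle v,g'\rangle+\langle v',g\rangle-2\mu\ge0.\]
The inequality is clear if $\mu=0$. If $\mu>0$, it follows from $v\ge\mu Q/g$, $v'\ge\mu Q/g'$ and $g'/g+g/g'\ge2$.

Consequently $m$ and $\theta$ are $1$-Lipschitz functions of $p=m+\theta$ on $G$. Extend them to Lipschitz maps $m(p)$, $\theta(p)$ on $\R^n$, and set $\Phi_B(p)=\theta(p)-Bm(p)$. An equilibrium $\gamma$ of $W_{B,c}$ gives a point $p$ with $m(p)=\langle\gamma,\phi\rangle$ and $\Phi_B(p)=c$. For fixed $(B,c)$ these points lie in a bounded set. The area formula~\cite[Section~3.3]{EG} gives, for every ball $U$,
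\[\int_{\R^n}\#\big(U\cap\Phi_B^{-1}(c)\big)\,dc=\int_U|\det D\Phi_B|<\infty,\]
and the claim follows.

\smallskip
\emph{Step 2: the case $\mu=0$.}
Let $N$ be an integer larger than the $\ell^1$ norm of every frequency occurring in $\phi$, and take $a=\varepsilon\sum_j\cos Nx_j$ with $\varepsilon>0$. We claim that for almost every $B$, and then almost every $c$, the pair $(\langle\gamma,\phi\rangle,\langle v,\phi\rangle)$ takes finitely many values on $\Kk(W_{B,c})$.

First, for every $\theta$, the set $M(\theta)$ of maximizers of $a+\theta\cdot\phi$ is finite. Indeed, let $x$ be a complex critical point and let $r=|\im x_j|$ be the largest of the moduli of its imaginary parts. Then
\[\varepsilon N\sinh(Nr)\le|\partial_ja(x)|=|\theta\cdot\partial_j\phi(x)|\le C\e^{(N-1)r},\]
so $r$ is bounded. In the variables $\e^{ix_j}$, the critical points thus form a compact affine algebraic set, and such a set is finite.

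Call $(\theta,B)$ \emph{degenerate} if there are $k\ge1$ and $x^0,\dots,x^k\in M(\theta)$ such that the vectors $e_i=\phi(x^i)-\phi(x^0)$, $1\le i\le k$, are independent and $\det(e_i\cdot Be_j)=0$. The degenerate pairs form a $\sigma$-compact set. For fixed $\theta$ they correspond to a null set of matrices, since each of the finitely many determinants is a polynomial in $B$ that does not vanish at the identity. By Fubini's theorem, for almost every $B$ the set $N_B=\{p:(\theta(p),B)\text{ is degenerate}\}$ is null, and so is its Lipschitz image $\Phi_B(N_B)$.

Take such a $B$, and $c\notin\Phi_B(N_B)$ as in Step~1. The equilibria $\gamma$ give finitely many $\theta$, and no pair $(\theta,B)$ is degenerate. If $(\gamma,v)\in\Kk(W_{B,c})$, the support $S$ of $v$ is contained in $M(\theta)$, which leaves finitely many choices for $S$. Suppose that $v$ and $v'$ have the same support $S$ and satisfy $g_vv=g_{v'}v'=0$. The vector $w=\langle v-v',\phi\rangle$ belongs to $V=\operatorname{span}\{\phi(x)-\phi(x'):x,x'\in S\}$. Since $g_v-g_{v'}$ vanishes on $S$, the vector $Bw$ is orthogonal to $V$. Nondegeneracy gives $w=0$, which proves the claim.

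\smallskip
\emph{Step 3: conclusion.}
For $\delta>0$, let $O_\delta$ be the set of $W\in\Ww$ such that $\Kk(W)$ contains no compact connected set of diameter at least $\delta$. Its complement is closed. Indeed $\Kk$ has a closed graph, and a sequence of such sets has a Hausdorff limit point, which is again connected and of diameter at least $\delta$.

The kernels $\phi(x)\cdot B\phi(x')$ with $2^{1-n}<\delta$ are dense in $\Ww$. By Step~1 with $a=0$, or Step~2 with $\varepsilon$ small, each of them is a limit of kernels for which the $\phi$-moments are constant on connected subsets of $\Kk$. These subsets have diameter at most $2^{1-n}$. So $O_\delta$ is dense, and $\bigcap_kO_{1/k}$ has the required property.
\end{proof}

\section{The pure selection equation}\label{sec:sel}

In this section $\mu=0$, and~\eqref{eq:Duhamel} becomes
\begin{equation}\label{eq:Gibbs}
v_t=Z_t^{-1}\e^{tW\bar v_t}\,v_0,\qquad Z_t=\langle v_0,\e^{tW\bar v_t}\rangle.
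\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sel}-\eqref{sel:mean}-\eqref{sel:gen}]
By Lemma~\ref{lem:diss}, $\frac d{dt}\log Z_t=\langle v_t,Wv_t\rangle$ increases to a limit $E$. Hence $t^{-1}\log Z_t\to E$. The functions $Wv$, $v\in\Pp(\X)$, are equicontinuous and $v_0$ has full support, so $\max W\bar v_t-t^{-1}\log Z_t\to0$. The relative entropy of $v_t$ with respect to $v_0$ is nonnegative, which reads $\langle v_t,W\bar v_t\rangle\ge t^{-1}\log Z_t$. Therefore both $\max W\bar v_t$ and $\langle v_t,W\bar v_t\rangle$ tend to $E$. Since
\[\frac d{dt}\big(t^2\langle\bar v_t,W\bar v_t\rangle\big)=2t\langle v_t,W\bar v_t\rangle,\]
we also have $\langle\bar v_t,W\bar v_t\rangle\to E$.

Any limit point $(\gamma,v)$ of $(\bar v_t,v_t)$ thus satisfies $g_\gamma\ge0$ and $\langle\gamma,g_\gamma\rangle=\langle v,g_\gamma\rangle=0$. This proves~\eqref{sel:mean}. Together with Lemma~\ref{lem:diss}, it shows that the limit set of $(\bar v_t,v_t)$ lies in $\Kk(W)$. This limit set is connected, so for generic $W$ it is a point by Proposition~\ref{prop:gen}. Then $v_t$ converges, and its limit is that of $\bar v_t$, an equilibrium.
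\end{proof}

Both counterexamples use the following form of Laplace's estimate, obtained by the change of variables $x=p+u/\sqrt s$. Let $U\subset\R^d$ be a fixed box centered at $p$ and let $s\ge1$. If $y(x)\asymp|x-p|^2$ and $\Gamma(x)\asymp s$ on $U$, and if $\chi$ is $\sqrt s$-Lipschitz, then
\begin{equation}\label{eq:Laplace}
\int_U|x-p|^l\,\e^{\chi(x)-y(x)\Gamma(x)}\,dx\asymp\e^{\chi(p)}s^{-(d+l)/2},\qquad l=0,1,2,3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sel}-\eqref{sel:cex}]
We take initial densities proportional to $w(x)\e^{r_0\cos x-Ty(x)}$, with $w$ continuous and $1/2<w<2$. They form an open set. The constants $r_0\ge1$ and $T>r_0^2$ are chosen below, and the other constants do not depend on them. For the kernel of the statement,
\[Wv(x)=-y(x)(k*v)(x)+\re\big(\e^{-i\pi/4}\langle v,y\e^{i\cdot}\rangle\,\e^{-ix}\big)-2\langle v,y\rangle,\]
and $1\le k*v\le3$. Put $s=T+t$. By~\eqref{eq:Gibbs}, the density of $v_t$ is proportional to
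\[w(x)\exp\big(\re(\xi_t\e^{-ix})-y(x)\Gamma_t(x)\big),\]
where $s\le\Gamma_t\le3s$, $\xi_0=r_0$, and $\dot\xi_t=\e^{-i\pi/4}\langle v_t,y\e^{i\cdot}\rangle$. Write $\xi_t=r\e^{i\vartheta}$ and $x_j=j\pi/3$.

Suppose that $r_0\le r\le\sqrt s$, and apply~\eqref{eq:Laplace} on the six arcs of length $\pi/3$ centered at the $x_j$. We find that $\langle v_t,y\rangle\asymp1/s$ and
\[\frac{\langle v_t,y\e^{i\cdot}\rangle}{\langle v_t,y\rangle}=\sum_jq_j\e^{ix_j}+O(s^{-1/2}),\qquad\sum_jq_j=1,\qquad q_j\asymp\frac{\e^{r\cos(x_j-\vartheta)}}{\sum_l\e^{r\cos(x_l-\vartheta)}}.\]
One of the $x_j$ is within $\pi/6$ of $\vartheta$. So those at distance more than $\pi/5$ from $\vartheta$ have total weight $O(\e^{-cr})$ for some $c>0$. It follows that
\[\dot r+ir\dot\vartheta=\langle v_t,y\rangle\big(\omega+O(\e^{-cr}+s^{-1/2})\big),\]
where $\omega$ is a convex combination of numbers $\e^{-i\alpha}$ with $|\alpha-\pi/4|\le\pi/5$. Both $\re\omega$ and $-\im\omega$ lie in $[\sin(\pi/20),1]$. If $r_0$ is large enough, we obtain
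\begin{equation}\label{eq:spiral}
\dot r\asymp1/s,\qquad-r\dot\vartheta\asymp1/s.
\end{equation}
Choose $T$ so large that $r_0+C\log(s/T)<\sqrt s$ for all $s\ge T$, where $C$ is the upper constant for $s\dot r$. Then the condition $r_0\le r\le\sqrt s$ persists, and~\eqref{eq:spiral} holds for all times.

Hence $r\asymp\log t$ for large $t$, $\vartheta\to-\infty$, and $t\dot\vartheta\to0$. Fix $j$ and choose $t_n\to\infty$ with $\vartheta(t_n)=x_j$ modulo $2\pi$. For every $\sigma\in(0,1]$ we have $\vartheta(\sigma t_n)-\vartheta(t_n)\to0$, so $v_{\sigma t_n}\to\delta_{x_j}$ by~\eqref{eq:Laplace}. Integrating in $\sigma$ gives $\bar v_{t_n}\to\delta_{x_j}$.
\end{proof}

\section{The house of cards equation}\label{sec:hoc}

From now on $\mu>0$.

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{th:hoc}-\eqref{hoc:attr}-\eqref{hoc:gen}]
By Lemma~\ref{lem:diss}, the limit set of a solution consists of equilibria. It is connected, so for generic $W$ it is a point by Proposition~\ref{prop:gen}.
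\end{proof}

\begin{Rq}
Concentration occurs on open sets of kernels, so the singular case of~\eqref{hoc:gen} is not empty. Let $Q$ be uniform on $\T^d$ with $d\ge3$. Let $a\ge0$ be smooth, with a single zero which is nondegenerate, and such that $\mu\int dQ/a<1$. If $W$ is $C^2$-close to $-a(x)-a(x')$, then $g_v-\min g_v$ is $C^2$-close to $a$, uniformly in $v$. It then has a single zero, and $\mu\int dQ/(g_v-\min g_v)<1$. By~\eqref{eq:equil}, every equilibrium has exactly one atom.
\end{Rq}

For Theorem~\ref{th:hoc}-\eqref{hoc:reg} we use the \L ojasiewicz--Simon inequality in the following form, a particular case of~\cite[Theorem~2]{FM}. Let $\mathscr B$ be a Banach space with a continuous scalar product $(\cdot,\cdot)$. Let $\mathcal L$ be a $C^2$ function near $z_*\in\mathscr B$, with $\mathcal L'(z)=(\mathcal M(z),\cdot)$ for an analytic map $\mathcal M$ with values in $\mathscr B$. Suppose that $\mathcal M(z_*)=0$ and that $\mathcal M'(z_*)$ is Fredholm of index zero. Then there are $C>0$ and $\theta\in[1/2,1)$ such that
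\begin{equation}\label{eq:LS}
|\mathcal L(z)-\mathcal L(z_*)|^\theta\le C\|\mathcal M(z)\|_{\mathscr B}\qquad\text{for $z$ near $z_*$}.
\end{equation}
We may and do assume $\theta>1/2$. A solution which is narrowly close to $\gamma$ need not have a density uniformly close to that of $\gamma$. For this reason we apply~\eqref{eq:LS} to $\mu/g_v$ rather than to the density of $v$.

\begin{lem}\label{lem:LS}
Let $\gamma$ be a regular equilibrium. There are $C>0$, $\theta\in(1/2,1)$ and a narrow neighborhood of $\gamma$ on which
\[|F(v)-F(\gamma)|\le C\big(I(v)^{1/2\theta}+I(v)\big).\]
\end{lem}

\begin{proof}
Take $\mathscr B=C(\X)\times\R$ with the scalar product of $L^2(Q)\times\R$. For $u>0$ set
\[\mathcal L(u,\lambda)=F(uQ)-\lambda\big(\langle Q,u\rangle-1\big),\qquad\mathcal M(u,\lambda)=\Big(W(uQ)+\frac\mu u-\lambda,\ 1-\langle Q,u\rangle\Big).\]
For $v$ near $\gamma$, let $z_v=(u,\lambda)$ with $u=\mu/g_v$ and $\lambda=\mu+\langle v,Wv\rangle$. The map $v\mapsto z_v\in\mathscr B$ is continuous, $\mathcal M(z_\gamma)=0$, and $\mathcal L(z_\gamma)=F(\gamma)$. The map $\mathcal M$ is analytic. Its derivative is an invertible multiplication operator plus a compact operator, so~\eqref{eq:LS} holds at $z_\gamma$.

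Suppose that $I(v)<\infty$, and put $\nu=v-uQ=(g_vv-\mu Q)/g_v$. By~\eqref{eq:CS}, $\|\nu\|_\TV\le C\sqrt{I(v)}$. Since $\mathcal M(z_v)=(-W\nu,\langle\nu,1\rangle)$, we get
\[|\mathcal L(z_v)-F(\gamma)|\le CI(v)^{1/2\theta}.\]
Next, with $r=g_vf/\mu$, a direct computation gives
\[F(v)-\mathcal L(z_v)=-\mu\int_\X(r-1-\log r)\,dQ-\langle v^s,g_v\rangle-\frac12\langle\nu,W\nu\rangle.\]
We have $0\le r-1-\log r\le(r-1)^2/r$, and $g_v$ is bounded away from zero. So each of the three terms is bounded in modulus by $CI(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hoc}-\eqref{hoc:reg}]
(a) Let $v_{t_n}\to\gamma$ with $t_n\to\infty$. By Lemma~\ref{lem:diss} we can move each $t_n$ by at most $1$, keeping this convergence, so that $I(v_{t_n})\to0$. Lemma~\ref{lem:LS} then shows that the nonincreasing function $\Delta(t)=F(\gamma)-F(v_t)$ tends to $0$. If it vanishes at some time, the solution is constant from then on and there is nothing to prove.

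Otherwise, recall that $I(v_t)$ is bounded for $t\ge1$. While $v_t$ is in the neighborhood of Lemma~\ref{lem:LS}, we thus have $\Delta^\theta\le C\sqrt{I(v_t)}$, and
\[-\frac d{dt}\Delta^{1-\theta}=(1-\theta)\frac{I(v_t)}{\Delta^\theta}\ge c\sqrt{I(v_t)}\ge c\|\partial_tv_t\|_\TV.\]
The length of the path between $t_n$ and its next exit from the neighborhood is therefore at most $C\Delta(t_n)^{1-\theta}$. For large $n$ there is no exit. Hence $\|v_t-\gamma\|_\TV\le C\Delta(t)^{1-\theta}$ and $\dot\Delta\le-c\Delta^{2\theta}$ for large $t$. This gives the result with $\beta=(1-\theta)/(2\theta-1)$.

(b) Let $\gamma$ be an equilibrium. The function $g_\gamma$ is nonnegative and of class $C^2$. If it vanished at $x_0$ we would have $g_\gamma\le C|x-x_0|^2$, and so $\int dQ/g_\gamma=\infty$ because $d\le2$. This contradicts~\eqref{eq:equil}. All equilibria are thus regular, and we conclude by~\eqref{hoc:attr} and~(a).
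\end{proof}

\subsection{Perpetual motion}

We now prove Theorem~\ref{th:hoc}-\eqref{hoc:cex}. If $(v_t)$ solves~\eqref{eq:main} for $(W,\mu)$, then $(v_{ct})$ solves it for $(cW,c\mu)$. It is thus enough to treat one value of $\mu$, which will be small. It is also enough to take $d=3$: if the kernel involves only the first three coordinates, the corresponding marginal solves the equation on $\T^3$.

On $\X=\T^3$, with $Q$ uniform, define
\[y(x)=3-\cos3x_1-\cos x_2-\cos x_3,\qquad\zeta(x)=\e^{ix_1}.\]
The zeros of $y$ are the three points $p_j=(2\pi j/3,0,0)$. They are nondegenerate, so $1/y\in L^1(Q)$ and
\[L(s):=\langle Q,\e^{-sy}\rangle\asymp(1+s)^{-3/2}.\]
Let $J=25/12$, $K=J+3$ and $\eta=(1-2iy/\mu)\zeta$. With primes denoting evaluation at $x'$, our kernel is
\begin{equation}\label{eq:kernel}
W(x,x')=4(y+y')-\frac{yy'}{\mu}\big(K-J\re(\zeta\bar\zeta')\big)-\mu\re(\eta\bar\eta').
\end{equation}
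It involves the moments
\[Y=\frac{\langle v,y\rangle}\mu,\qquad R=\frac{\langle v,y\zeta\rangle}\mu,\qquad P=\langle v,\zeta\rangle,\qquad D=\langle v,\eta\rangle=P-2iR.\]
Indeed,
\[\frac12\langle v,Wv\rangle=\mu\Big(4Y-\frac K2Y^2+\frac J2|R|^2-\frac12|D|^2\Big),\]
and $g_v=g^0+yg^1$ with
\begin{equation}\label{eq:g0g1}
g^0=b+\mu\re(\bar D\zeta),\qquad g^1=KY-4-\re\big((J\bar R+2i\bar D)\zeta\big),
\end{equation}
where $b$ is a real number depending on $v$.

The idea behind~\eqref{eq:kernel} is as follows. The moment $R$ settles on a circle, with a free phase. The last term adjusts the masses of three peaks, located at the $p_j$, so that $P$ is a quarter of a turn ahead of $R$. As the peaks sharpen, they pull $R$ toward $P$ with a force of order $1/t$.

\medskip

Let $\Hh$ be the three-dimensional real space of functions $b+\re(\bar\xi\zeta)$, with $b\in\R$ and $\xi\in\mathbb C$. It contains $g^0$ and $g^1$. The functions
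\[\ell_j=\tfrac13\big(1+2\re(\overline{\zeta(p_j)}\,\zeta)\big)\]
form a basis of $\Hh$, with $\ell_j(p_k)=\delta_{jk}$ and $|\ell_j|\le1$. In particular, $\max_j|\chi(p_j)|$ is a norm on $\Hh$, and $\chi\in\Hh$ is $\|\chi\|_\infty$-Lipschitz. For $|q|<1$, the Poisson kernel $\Pi_q=(1-|q|^2)/|\zeta-q|^2$ satisfies
\[\langle Q,\Pi_q\rangle=1,\quad\langle Q,\zeta\Pi_q\rangle=q,\quad\langle Q,\log\Pi_q\rangle=\log(1-|q|^2),\quad\frac1{\Pi_q}=\frac{1+|q|^2-2\re(\bar q\zeta)}{1-|q|^2}.\]
Every positive element of $\Hh$ is a multiple of some $1/\Pi_q$.

If $F(v)>-\infty$, then $|R|<Y$, and we put $q=R/Y$ and $\rho=|q|$. With $C_\mu=\langle Q,\log(\mu/y)\rangle$, we have
\begin{equation}\label{eq:Fsplit}
\frac{F(v)}\mu=C_\mu+\Psi(Y,\rho)-\frac12|D|^2+\int_\X\log\frac{yf}{\mu Y\Pi_q}\,dQ,
\end{equation}
where
\[\Psi(Y,\rho)=4Y-\frac K2Y^2+\frac J2Y^2\rho^2+\log Y+\log(1-\rho^2).\]
Set $F^*=\mu\big(C_\mu+\Psi(1,1/5)\big)$.

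\begin{lem}\label{lem:max}
We have $F\le F^*$ on $\Pp(\X)$. There is $\delta>0$, independent of $\mu$, such that $F(v)>F^*-\mu\delta$ implies
\begin{equation}\label{eq:trap}
\tfrac9{10}\le Y\le\tfrac{11}{10},\qquad\tfrac1{10}\le\rho\le\tfrac3{10},\qquad\tfrac12\le g^1\le2,\qquad\langle v,\ell_j\rangle\ge\tfrac1{20}.
\end{equation}
For $\mu$ small and $|R|=1/5$, there is a unique probability measure of the form
\[\gamma^R=\frac{\mu\Pi_R}{y}\,Q+\sum_jm_j\delta_{p_j}\]
such that $P=2iR$. It satisfies $F(\gamma^R)=F^*$ and $1/20\le m_j\le1$.
\end{lem}

\begin{proof}
The formula for $1/\Pi_q$ gives $\langle v,y/\Pi_q\rangle=\mu Y$. By Jensen's inequality, the last term of~\eqref{eq:Fsplit} is nonpositive. With $u=Y^2(1-\rho^2)$,
\[\Psi=\Big(4Y-\frac32Y^2-\log Y\Big)+\Big(\log u-\frac J2u\Big).\]
The second bracket is maximal only at $u=24/25$. The first has derivative $-(3Y-1)(Y-1)/Y$, so on $[1/3,\infty)$ it is maximal only at $Y=1$. For $Y\le1/3$ we have $\Psi\le4Y+\log Y<1<\Psi(1,1/5)$. Hence $F\le F^*$. Moreover $(Y,\rho,D)$ is close to $(1,1/5,0)$ when $(F^*-F(v))/\mu$ is small, uniformly in $\mu$.

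At $(Y,\rho,D)=(1,1/5,0)$ we have $g^1=1/\Pi_R\in[2/3,3/2]$ and $|P|=2/5$, so $\langle v,\ell_j\rangle\ge(1-2|P|)/3=1/15$. The bounds~\eqref{eq:trap} follow by continuity.

Finally, the conditions on the mass and on $P$ mean that $\langle\gamma^R,\ell_j\rangle=\frac13\big(1+2\re(\overline{\zeta(p_j)}\,2iR)\big)$. This number lies in $[1/15,3/5]$ and equals $m_j+O(\mu)$. The measure $\gamma^R$ has moments $(Y,R,D)=(1,R,0)$, so $F(\gamma^R)=F^*$ by~\eqref{eq:Fsplit}.
\end{proof}

For $T\ge1$, put
\[\kappa_T=\frac{\e^{-Ty}}{L(T)},\qquad f^T=\kappa_T+\frac\mu{y+1/T}.\]
Let $\Uu$ be the set of continuous probability densities $f_0$ with respect to $Q$ such that
\[\frac{f^T}{40}<f_0<40f^T\qquad\text{and}\qquad F(f_0Q)>F^*-\mu\delta.\]
It is an open set of densities. A solution starting in $\Uu$ has a continuous positive density $f_t$, and satisfies~\eqref{eq:trap} for all $t\ge0$ because $F$ is nondecreasing. Define
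\[\psi_t=-\int_0^tg_s^0\,ds\in\Hh,\qquad\Gamma_t=\int_0^tg_s^1\,ds.\]
Duhamel's formula becomes
\begin{equation}\label{eq:ft}
f_t=\e^{\psi_t-y\Gamma_t}f_0+\mu\int_0^t\e^{\psi_t-\psi_s-y(\Gamma_t-\Gamma_s)}\,ds,\qquad\frac{t-s}2\le\Gamma_t-\Gamma_s\le2(t-s).
\end{equation}
The next lemma says that the height of each of the three peaks grows like $t^{3/2}$.

\begin{lem}\label{lem:growth}
There are $A,\mu,T>0$ such that $\Uu$ is nonempty and every solution starting in $\Uu$ satisfies
\[\big\|\psi_t-\tfrac32\log(1+t/T)\big\|_\infty\le A\qquad\text{for all }t\ge0.\]
\end{lem}

\begin{proof}
In this proof the constants $c$, $C$ and those implied by $\asymp$ do not depend on $A$, $\mu$ or $T$.

Fix $|R|=1/5$ and a continuous function $w$ with $3/20\le w\le3$ and $w(p_j)=3m_j$. Let $f_0$ be the normalization of $w\kappa_T+\mu\Pi_R/(y+1/T)$. As $T\to\infty$, we have $\kappa_TQ\to\frac13\sum_j\delta_{p_j}$. So the normalizing constant tends to $1$ and $f_0Q\to\gamma^R$. Discarding $w\kappa_T$ in the logarithm and using monotone convergence, we get $\liminf F(f_0Q)\ge F(\gamma^R)=F^*$. Thus $\Uu\ne\emptyset$ for small $\mu$ and then large $T$.

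Now take any $f_0\in\Uu$ and set $\chi_t=\psi_t-\frac32\log(1+t/T)$, so that $\chi_0=0$. Suppose that $\|\chi_s\|_\infty\le A$ for $s\le t$, and that $T\ge A^2$. We split $f_t$ into a main part and a remainder:
\[f_t=f_t^c+f_t^r,\qquad f_t^c=\e^{\psi_t-y\Gamma_t}f_0\,\kappa_T/f^T.\]
By~\eqref{eq:ft},
\[\langle Q,f_t^r\rangle\le C\mu\e^A\Big(1+\frac tT\Big)^{3/2}\int_\X\frac{\e^{-ty/2}}{y+1/T}\,dQ+C\mu\e^{2A}\int_0^t\Big(\frac{T+t}{T+s}\Big)^{3/2}\frac{ds}{(1+t-s)^{3/2}}.\]
The first integral is at most $\langle Q,1/y\rangle$, and also at most $TL(t/2)$. We use the first bound for $t\le T$ and the second for $t\ge T$. In the second integral, either $T+s$ or $t-s$ is at least $(T+t)/2$. The integrand is therefore at most $C(1+t-s)^{-3/2}+C(T+s)^{-3/2}$. Altogether,
\begin{equation}\label{eq:rem}
\langle Q,f_t^r\rangle\le C\mu\e^{2A}.
\end{equation}

For the main part, $L(T)\asymp T^{-3/2}$ gives
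\begin{equation}\label{eq:fc}
f_t^c\asymp(T+t)^{3/2}\,\e^{\chi_t-y(T+\Gamma_t)},\qquad T+\Gamma_t\asymp T+t.
\end{equation}
Let $U_j=\{|x_1-2\pi j/3|\le\pi/3\}$ and $M_j=\int_{U_j}f_t^c\,dQ\le1$. Since $\chi_t$ is $\sqrt T$-Lipschitz,~\eqref{eq:Laplace} yields
\[M_j\asymp\e^{\chi_t(p_j)},\qquad\int_{U_j}|x-p_j|f_t^c\,dQ\le CT^{-1/2}.\]
Combining the second estimate with~\eqref{eq:rem} and $\ell_j(p_k)=\delta_{jk}$, we find
\[|M_j-\langle v_t,\ell_j\rangle|\le C\big(\mu\e^{2A}+T^{-1/2}\big).\]
If the right-hand side is at most $1/40$, then $1/40\le M_j\le1$ by~\eqref{eq:trap}. This bounds the three numbers $|\chi_t(p_j)|$, so that $\|\chi_t\|_\infty\le A_0$ for an absolute constant $A_0$.

Choose $A=A_0+1$, then $\mu$ small, then $T$ large. By continuity, $\|\chi_t\|_\infty$ never reaches $A$.
\end{proof}

We fix these values of $A$, $\mu$, $T$, and a solution starting in $\Uu$. From here on, constants may depend on them. We set
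\[\Delta(t)=F^*-F(v_t)\ge0,\qquad\varepsilon_t=\|\partial_tv_t\|_\TV+1/t.\]

\begin{lem}\label{lem:slow}
For large $t$,
\[\|g_t^0\|_\infty+|D|+|Y-1|+|\rho-1/5|+\Delta(t)\le C\varepsilon_t.\]
\end{lem}

\begin{proof}
The equation reads
\begin{equation}\label{eq:split}
g^0v_t+yg^1v_t-\mu Q=-\partial_tv_t.
\end{equation}
Let $B_j$ be the ball of center $p_j$ and radius $t^{-1/2}$. We have $y\le C/t$ on $B_j$ and $Q(B_j)\le Ct^{-3/2}$. By~\eqref{eq:fc} and Lemma~\ref{lem:growth}, $v_t(B_j)\ge c$. Taking the total variation of~\eqref{eq:split} on $B_j$ gives $\inf_{B_j}|g^0|\le C\varepsilon_t$, and so
\[|g^0(p_j)|\le C\varepsilon_t+t^{-1/2}\|g^0\|_\infty.\]
Since $g^0\in\Hh$, we deduce that $\|g^0\|_\infty\le C\varepsilon_t$ for large $t$. By~\eqref{eq:g0g1}, $|D|\le C\varepsilon_t$.

Put $r=yg^1f_t/\mu$. Returning to~\eqref{eq:split}, we get $\|r-1\|_{L^1(Q)}\le C\varepsilon_t$. Write $1/g^1=Y'\Pi_{q'}$, where $1/2\le Y'\le2$ and $|q'|\le1/3$ by~\eqref{eq:trap}. Integrating $yf_t/\mu=r/g^1$ against $1$ and $\zeta$ gives $Y=Y'+O(\varepsilon_t)$ and $R=Y'q'+O(\varepsilon_t)$. Therefore, uniformly on $\X$,
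\begin{equation}\label{eq:selfcons}
g^1=\frac1{Y\Pi_q}+O(\varepsilon_t).
\end{equation}
We compare the coefficients with those in~\eqref{eq:g0g1}, using $\rho\ge1/10$:
\[JY=\frac2{Y(1-\rho^2)}+O(\varepsilon_t),\qquad KY-4=\frac2{Y(1-\rho^2)}-\frac1Y+O(\varepsilon_t).\]
Subtracting gives $(3Y-1)(Y-1)=O(\varepsilon_t)$. So $Y=1+O(\varepsilon_t)$, and then $\rho=1/5+O(\varepsilon_t)$.

By~\eqref{eq:Fsplit} and~\eqref{eq:selfcons}, we now have $\Delta\le C\varepsilon_t-\mu\langle Q,\log r\rangle$. Lemma~\ref{lem:growth} gives $\psi_t-\psi_s\ge-2A$ for $s\le t$. The second term of~\eqref{eq:ft} then shows that $f_t\ge c\min(t,1/y)$, that is $r\ge c\min(1,ty)$. Hence
\[-\log r\le C|r-1|+\log^+\frac1{ty}.\]
The last function has integral $O(t^{-3/2})$, so $\Delta\le C\varepsilon_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hoc}-\eqref{hoc:cex}]
\emph{Step 1: limit points.}
By Lemma~\ref{lem:diss}, $\varepsilon_t\to0$. By Lemma~\ref{lem:slow} and~\eqref{eq:split}, a limit point $v$ satisfies $|R|=1/5$, $P=2iR$ and $yv=\mu\Pi_RQ$. So $v=\gamma^R$, which is a global maximizer of $F$ with three atoms.

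\smallskip
\emph{Step 2: the solution varies slowly.}
Lemmas~\ref{lem:diss} and~\ref{lem:slow} give $\Delta\le C(-\dot\Delta)^{1/2}+C/t$ for large $t$. Thus $\dot\Delta\le-\Delta^2/4C^2$ whenever $\Delta\ge2C/t$. Comparison with $C'/t$, for $C'$ large, shows that $\Delta(t)\le C'/t$. By the Cauchy--Schwarz inequality, for $t\ge1$ and $1<\sigma\le2$,
\begin{equation}\label{eq:slowosc}
\int_t^{\sigma t}\|\partial_sv_s\|_\TV\,ds\le\sqrt{(\sigma-1)\,t\,\Delta(t)}\le C\sqrt{\sigma-1}.
\end{equation}
Summing over dyadic intervals and using Lemma~\ref{lem:slow} again, we obtain
\begin{equation}\label{eq:loglength}
\int_1^t\big(\|\partial_sv_s\|_\TV+\|\partial_s\psi_s\|_\infty\big)\,ds=O(\log t).
\end{equation}

\smallskip
\emph{Step 3: the solution does not converge.}
We test~\eqref{eq:split} against $h_t=\partial_{x_1}\log g_t^1$, which satisfies $\langle Q,h_t\rangle=0$. By~\eqref{eq:g0g1},
\[\langle v_t,yg^1h_t\rangle=\langle v_t,y\,\partial_{x_1}g^1\rangle=-\mu\re\big(i(J\bar R+2i\bar D)R\big)=2\mu\re(\bar DR).\]
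Define a linear form $\Lambda_t$ on $\Hh$ by
\[\Lambda_t(\chi)=\langle v_t,h_t\chi\rangle+2\re(\bar\xi R)\qquad\text{for }\chi=b+\re(\bar\xi\zeta).\]
Since $\partial_t\psi_t=-g^0$, and $g^0$ corresponds to $\xi=\mu D$, we obtain the exact identity
\begin{equation}\label{eq:torque}
\langle\partial_tv_t,h_t\rangle=\Lambda_t(\partial_t\psi_t).
\end{equation}

Suppose that $v_t$ converges, to $\gamma^R$ say, with $R=\e^{i\vartheta}/5$. Then $h_t$ converges uniformly to
\[h=-\partial_{x_1}\log\Pi_R=2\sum_{n\ge1}5^{-n}\sin n(x_1-\vartheta),\]
and $\Lambda_t$ converges to a linear form $\Lambda$ with $\Lambda(1)=\langle\gamma^R,h\rangle$. We integrate~\eqref{eq:torque} on $[1,t]$. By~\eqref{eq:loglength}, replacing $h_s$ by $h$ and $\Lambda_s$ by $\Lambda$ costs $o(\log t)$. Hence, by Lemma~\ref{lem:growth},
\[\langle v_t-v_1,h\rangle=\Lambda(\psi_t-\psi_1)+o(\log t)=\tfrac32\langle\gamma^R,h\rangle\log t+o(\log t).\]
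The left-hand side is bounded, so $\langle\gamma^R,h\rangle=0$. But $P=2iR$ gives $\langle\gamma^R,\sin(x_1-\vartheta)\rangle=2/5$, and therefore
\[\langle\gamma^R,h\rangle\ge\frac4{25}-2\sum_{n\ge2}5^{-n}=\frac4{25}-\frac1{10}>0.\]
This is a contradiction.

\smallskip
\emph{Step 4: the Ces\`aro mean does not converge.}
The mean of $v_s$ over $[t,\sigma t]$ is $(\sigma\bar v_{\sigma t}-\bar v_t)/(\sigma-1)$. By~\eqref{eq:slowosc}, it lies within $C\sqrt{\sigma-1}$ of $v_t$ in total variation. If $\bar v_t$ converged, letting $t\to\infty$ and then $\sigma\to1$ would show that $v_t$ converges, contrary to Step~3.
\end{proof}

\begin{Rq}
The limit set is connected and is not a point, so it contains a nontrivial arc of the circle $\{\gamma^R:|R|=1/5\}$. In particular the moment $\langle v_t,\e^{ix_1}\rangle$ and the function $g_{v_t}$ have no limit. We expect that the whole circle is traveled, at a speed of order $1/t$, but we do not prove this.
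\end{Rq}

\begin{thebibliography}{99}

\bibitem{AH} E.~Akin and J.~Hofbauer. Recurrence of the unfit. \emph{Math. Biosci.} 61 (1982), 51--62.

\bibitem{BR} A.~Badanin and O.~Rogacheva. Metadynamics and replicator equations. arXiv:2611.36619, 2026.

\bibitem{BCL} O.~Bonnefon, J.~Coville and G.~Legendre. Concentration phenomenon in some non-local equation. \emph{Discrete Contin. Dyn. Syst. Ser. B} 22 (2017), 763--781.

\bibitem{Burger} R.~B\"urger. \emph{The Mathematical Theory of Selection, Recombination, and Mutation}. Wiley, 2000.

\bibitem{BB} R.~B\"urger and I.~M. Bomze. Stationary distributions under mutation-selection balance: structure and properties. \emph{Adv. Appl. Probab.} 28 (1996), 227--251.

\bibitem{CG} B.~Cloez and P.~Gabriel. Fast, slow convergence, and concentration in the house of cards replicator-mutator model. arXiv:2203.07924, 2022.

\bibitem{CHR} R.~Cressman, J.~Hofbauer and F.~Riedel. Stability of the replicator equation for a single species with a multi-dimensional continuous trait space. \emph{J. Theoret. Biol.} 239 (2006), 273--288.

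\bibitem{DJMR} L.~Desvillettes, P.-E. Jabin, S.~Mischler and G.~Raoul. On selection dynamics for continuous structured populations. \emph{Commun. Math. Sci.} 6 (2008), 729--747.

\bibitem{DIL} D.~Drusvyatskiy, A.~D. Ioffe and A.~S. Lewis. Generic minimizing behavior in semialgebraic optimization. \emph{SIAM J. Optim.} 26 (2016), 513--534.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{FM} P.~M.~N. Feehan and M.~Maridakis. \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces. \emph{J. Reine Angew. Math.} 765 (2020), 35--67. arXiv:1510.03817.

\bibitem{Hofbauer} J.~Hofbauer. The selection mutation equation. \emph{J. Math. Biol.} 23 (1985), 41--53.

\bibitem{HSV} J.~Hofbauer, S.~Sorin and Y.~Viossat. Time average replicator and best-reply dynamics. \emph{Math. Oper. Res.} 34 (2009), 263--269.

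\bibitem{JR} P.-E. Jabin and G.~Raoul. On selection dynamics for competitive interactions. \emph{J. Math. Biol.} 63 (2011), 493--517.

\bibitem{Kimura} M.~Kimura. A stochastic model concerning the maintenance of genetic variability in quantitative characters. \emph{Proc. Natl. Acad. Sci. USA} 54 (1965), 731--736.

\bibitem{Kingman} J.~F.~C. Kingman. A simple model for the balance between selection and mutation. \emph{J. Appl. Probab.} 15 (1978), 1--12.

\bibitem{LA} V.~Losert and E.~Akin. Dynamics of games and genes: discrete versus continuous time. \emph{J. Math. Biol.} 17 (1983), 241--251.

\bibitem{ML} R.~M. May and W.~J. Leonard. Nonlinear aspects of competition between three species. \emph{SIAM J. Appl. Math.} 29 (1975), 243--253.

\bibitem{Minty} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{OR} J.~Oechssler and F.~Riedel. Evolutionary dynamics on infinite strategy spaces. \emph{Econom. Theory} 17 (2001), 141--162.

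\bibitem{Simon} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118 (1983), 525--571.

\end{thebibliography}

\end{document}
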